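\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\bs}{\backslash}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tM}{\tilde M}
\newcommand{\Msc}{\tilde M^{\mathrm{sc}}}
\newcommand{\abs}[1]{\left|#1\right|}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\level}{level}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
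\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Global normalizing factors via unitarity]{Global normalizing factors of intertwining operators via unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finis and Lapid estimated the logarithmic derivatives of the global normalizing factors of intertwining operators for inner forms of $\GL(n)$, quasi-split classical groups and $G_2$. We give a shorter proof of their theorem. A single local inequality, valid for all reductive groups, replaces the case-by-case bounds on conductors. For classical groups we obtain the estimate itself without the trace formula, and without assuming that the group is quasi-split.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a reductive group over a number field $F$. The spectral side of Arthur's trace formula involves the logarithmic derivatives of scalar normalizing factors $n_\alpha(\pi,s)$, where $\pi$ is a discrete automorphic representation of a Levi subgroup $M$ and $\alpha$ is a root. Property (TWN+) of Finis and Lapid is the bound
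\[
\int_T^{T+1}\abs{n_\alpha'(\pi,\ii t)}\,dt\ll\log(\abs T+\Lambda+N),
\]
in which $\Lambda$ and $N$ measure the infinitesimal character and the level of $\pi$ relative to $\alpha$. It enters the study of limit multiplicities and of traces of Hecke operators \cite{FL2,FM}. It was proved for $\GL(n)$ and $\SL(n)$ in \cite{FLM}. The main theorem of \cite{FL} establishes it for inner forms of $\GL(n)$, quasi-split classical groups, $G_2$, and all groups with the same derived group as one of these. That theorem also asserts property (L), which concerns the functional equations, poles and conductors of the $L$-functions occurring in $n_\alpha$. We prove both assertions (Theorem \ref{thm:main}).

Much of \cite{FL} is spent on bounding conductors by levels, one family of $L$-functions at a time. The tools are the Godement--Jacquet integral, the Bushnell--Henniart inequality, the doubling method, stability of $\gamma$-factors, and preservation of $\gamma$-factors under transfer. We replace this analysis by one observation. On the imaginary axis a local intertwining operator multiplies all norms by the absolute value of its normalizing factor. Applying it to one function supported in the big cell therefore bounds this factor from below (Lemma \ref{lem:local}). This bounds the conductor in \emph{any} functional equation of the usual shape, whatever the origin of its ramified factors (Proposition \ref{prop:cond}).

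For classical groups, \cite{FL} derives (TWN+) from the endoscopic classification \cite{Ar13,Mok}, whose last prerequisite was supplied only recently \cite{HD}, and asks whether functoriality can be avoided. We show that it can. We bound the number of poles in $\Re z>1$ of the Eisenstein series induced from Speh representations of length at most four, using the unitarity of their residues at one unramified place (Proposition \ref{prop:poles}). This controls $n_\alpha$ on both sides of the imaginary axis. It also replaces the integral representations by which \cite{FL} treats the poles of the symmetric square, exterior square and Asai $L$-functions.

We now say what is still quoted. Besides the theory of Eisenstein series, the proof of (TWN+) uses Rankin--Selberg $L$-functions and, according to the group, the Jacquet--Langlands correspondence, the unramified unitary dual, or the symmetric cube lift. For classical groups, property (L) includes functional equations which our method does not produce. For these, as in \cite{FL}, we quote Shahidi and Henniart, and the transfer of Arthur and Mok at the unramified places. This happens only in \S\ref{sec:L}.

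Several ideas come from earlier work. Functions supported in the big cell are the usual device for showing that intertwining operators do not vanish. Bushnell, Henniart and Kutzko \cite{BHK} computed conductors of pairs from Plancherel measures. Excluding poles by the non-unitarity of a local component is Kim's method \cite{Kim}. Induction on the length of a Speh representation appears in Jiang--Liu--Zhang \cite{JLZ}, there in combination with Arthur's classification, and Speh representations also underlie the integrals of \cite{CFGK}. The problem of counting poles by spectral methods is raised in \cite{La}.

Section \ref{sec:est} contains the function theory and \S\ref{sec:norm} the arguments valid for all groups. The three families of groups are treated in \S\S\ref{sec:GL}--\ref{sec:G2}.

\section{Estimates for logarithmic derivatives}\label{sec:est}

\subsection{}
The words ``fixed'' and ``bounded'', and all implied constants, refer to quantities that depend only on $G$. Poles are counted with multiplicity. Let $Q\ge2$ be a parameter and put $\ell(T)=\log(Q+\abs T)$. For a meromorphic function $f\not\equiv0$ set
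\[
W(f;x,T)=\int_T^{T+1}\abs{\Re\frac{f'}f(x+\ii t)}\,dt .
\]
We call $f$ \emph{tame} on $I\subset\R$ if $W(f;x,T)\ll\ell(T)$ for all real $T$ and all $x$ in any fixed compact subset of $I$. Products and quotients of tame functions are tame. Tameness on $\R$ is preserved by substitutions $s\mapsto cs+\lambda$ with $c>0$ fixed, $\Re\lambda$ bounded and $\abs\lambda\ll Q$. Since $\Re f'/f=\partial_x\log\abs f$, we have
\begin{equation}\label{eq:shift}
\int_T^{T+1}\abs{\log\abs{\frac{f(x+\ii t)}{f(y+\ii t)}}}\,dt\le\int_x^yW(f;u,T)\,du,\qquad x\le y.
\end{equation}

Let $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $g(s)=\Gamma_\R(s+1)/\Gamma_\R(s)$. By Stirling's formula,
\begin{equation}\label{eq:stirling}
\abs{g(\mu+\ii t)}\sim(t/2\pi)^{1/2}\qquad(t\to\infty)
\end{equation}
for every $\mu\in\C$.

\begin{lemma}\label{lem:elem}
\begin{enumerate}
\item $W(s-\rho;x,T)\le\pi$ for all $\rho\in\C$.
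\item If $f$ is a rational function of degree $d$ in $q^{-s}$, $q\ge2$, then $W(f;x,T)\ll d\log q$.
\item If $x$ is bounded below, then $W(g;x,T)\ll1$ and
\[
\int_T^{T+1}\Big|\log\abs{g(x+\ii t)}-\tfrac12\log(1+\abs{x+\ii T})\Big|\,dt\ll1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from $\int_\R\abs b(b^2+t^2)^{-1}dt\le\pi$. The second reduces to $f=1-w$ with $w=cq^{-s}$. Then
\[
\Re\frac{f'}f=\frac{\log q}2\Big(\frac{1-\abs w^2}{\abs{1-w}^2}-1\Big),
\]
whose absolute value has mean at most $\log q$ over the period $2\pi/\log q$. The third part follows from Stirling's formula if $x\ge1$. In general use $g(s)=\frac s{s+1}g(s+2)$, the first part and \eqref{eq:shift}.
\end{proof}

\subsection{}
The following version of the convexity argument needs no functional equation.

\begin{proposition}\label{prop:tame}
Fix real numbers $a$, $A$ and $h>0$. Let $f$ be a meromorphic function of finite order on $\C$ such that
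\begin{enumerate}
\item $\abs{f(s)}\asymp1$ for $\Re s\ge A$;
\item $f$ has boundedly many poles in $\Re s>a$;
\item $\int_T^{T+1}\log^+\abs{f(a+\ii t)/f(a+h+\ii t)}\,dt\ll\ell(T)$ for all $T$.
\end{enumerate}
Then $f$ is tame on $(a,\infty)$.
\end{proposition}

\begin{proof}
We may assume that $a=0$ and $A>h$. Remove each pole $\rho$ with $\Re\rho>0$ by the factor $(s-\rho)/(s-\rho+A+1)$, and then replace $A$ by $A+1$. By Lemma \ref{lem:elem}(1) and \eqref{eq:shift}, this affects neither the hypotheses nor the conclusion. So let $f$ be holomorphic for $\Re s>0$, and put $u(t)=\log^+\abs{f(h+\ii t)}$.

As $f$ has finite order, $\log^+\abs f$ grows at most polynomially outside a union of discs of finite total radius. By the maximum principle, $u$ has polynomial growth. Moreover, in the strip $0<\Re s<A$ the function $\log^+\abs f$ is majorized by the Poisson integral of its boundary values. (Exhaust the strip by rectangles whose horizontal sides avoid the discs. These sides have exponentially small harmonic measure.) The Poisson kernel $k_x(t)$ of the left edge has mass $1-x/A$, and $k_x(t)\ll e^{-\pi\abs t/A}$ for $x\ge\delta$, where $\delta>0$ is fixed. Hence (1) and (3) give
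\begin{equation}\label{eq:poisson}
\log^+\abs{f(x+\ii t)}\le(k_x*u)(t)+O(\ell(t)),\qquad\delta\le x<A.
\end{equation}
Fix $\eta>0$ such that $\vartheta=\int k_h(t)e^{\eta\abs t}dt<1$, and let $b=\sup_tu(t)e^{-\eta\abs{t-T}}<\infty$. The case $x=h$ of \eqref{eq:poisson} gives $b\le\vartheta b+O(\ell(T))$. Thus $u(T)\ll\ell(T)$. Inserting this in \eqref{eq:poisson}, we get $\log^+\abs{f(x+\ii t)}\ll\ell(t)$ for all $x\ge\delta$.

Now apply Jensen's inequality and Landau's lemma \cite[Lemmas 6.1 and 6.3]{MV} to the disc of center $B+\ii T$ and radius $B-\delta$, with $B$ fixed and large. On any fixed smaller concentric disc they give $f'/f(s)=\sum_\rho(s-\rho)^{-1}+O(\ell(T))$, where the sum has $O(\ell(T))$ terms. Lemma \ref{lem:elem}(1) completes the proof.
\end{proof}

\section{Global normalizing factors and $L$-functions}\label{sec:norm}

\subsection{}
We recall the setup of \cite[\S3]{FL}. Let $M$ be a proper Levi subgroup of $G$ and $\alpha$ a reduced root of its split center, with unipotent subgroups $U=U_\alpha$ and $\bar U=U_{-\alpha}$. Put $M_\alpha=\langle M,U,\bar U\rangle$, $\hat M_\alpha=\langle U,\bar U\rangle$ and $\tM=M\cap\hat M_\alpha$. Let $\iota:H\to\hat M_\alpha$ be the simply connected cover and $\Msc=\iota^{-1}(\tM)$. Let $\bigoplus_jr_j$ be the usual grading of the contragredient of $\operatorname{Lie}({}^LU)$. The $r_j$ factor through the $L$-group of $\Msc$.

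Let $\pi$ be a \emph{discrete} representation of $M(\A)$, that is, an irreducible subrepresentation of $L^2(A_MM(F)\bs M(\A))$. Let $\Lambda=1+\|\chi\|^2$, where $\chi$ is the infinitesimal character of the restriction of $\pi_\infty$ to $\tM(F_\infty)$. A local representation is \emph{unramified} if some hyperspecial subgroup fixes a non-zero vector. Write $\K(\nn)$ for the principal congruence subgroups in a fixed embedding. We choose an ideal $\nn$ and a finite set of places $S$ in one of two ways.
\begin{enumerate}
\item[(I)] The group $\K(\nn)\cap\iota(\Msc(\A))$ fixes a non-zero vector of $\pi$, and $S=S_0\cup\{v:v\mid\nn\}$. Here $S_0$ is a fixed, sufficiently large finite set containing the archimedean places.
\item[(II)] We replace $(G,M)$ by $(\hat M_\alpha,\tM)$. The group $\K(\nn)$ fixes a non-zero vector of $\pi$, and $S$ consists of the archimedean places and the places where $F/\Q$, $\tM$ or $\pi$ is ramified.
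\end{enumerate}
Let $N$ be the norm of $\nn$ and $Q=\Lambda+N$. The least possible $N$ is denoted in \cite{FL} by $\level(\pi;p^{\mathrm{sc}})$ in setting (I) and by $\level(\pi)$ in setting (II). Let $S_f$ be the set of finite places in $S$, and $S_\Q$ the set of places of $\Q$ below $S$. In both settings
\begin{equation}\label{eq:S}
\sum_{v\in S_f}\log q_v\ll\log2N .
\end{equation}
The irreducible constituents of $\pi_v\circ\iota$ are conjugate under $M(F_v)$, and for $v\notin S$ they are unramified. They define Euler products $L^S(s,\pi,r_j)$. In a fixed right half-plane these converge absolutely and have bounded logarithms and logarithmic derivatives.

Write $n(s)=n_\alpha(\pi,s)=\prod_vn_v(s)=n_S(s)n^S(s)$, where $n_S=\prod_{v\in S}n_v$. We use the following general properties (\cite[\S6]{Ar82}, \cite[Theorem 2.1 and \S\S3--4]{Ar89}; see \cite{Mu,GL} for the finite order).
\begin{enumerate}
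\item[(N1)] The function $n$ is meromorphic of finite order, and $n(s)\overline{n(-\bar s)}=1$.
\item[(N2)] $n^S(s)=\prod_jL^S(js,\pi,r_j)/L^S(js+1,\pi,r_j)$.
\item[(N3)] For finite $v$, the function $n_v$ is rational in $q_v^{-s}$ of bounded degree. If $J_v(s)$ is the local intertwining operator, then $n_v(\ii t)^{-1}J_v(\ii t)$ is unitary for real $t$.
\item[(N4)] $\prod_{v\mid\infty}n_v(s)=c\prod_ig(j_is+\alpha_i)^{-1}$. Here $\abs c\asymp1$, the number of factors and the positive integers $j_i$ are bounded, $\Re\alpha_i$ is bounded below, and $\abs{\alpha_i}\ll\Lambda$.
\end{enumerate}
Property (N4) is Arthur's formula for $n_v$ in terms of the $L$-factors of $r_j\circ\phi_v$, where $\phi_v$ is the Langlands parameter of $\pi_v$. The lower bound for $\Re\alpha_i$ holds because $\pi_v$ is unitary.

By Lemma \ref{lem:elem} and \eqref{eq:S}, \emph{the function $n_S$ is tame on $\R$}.

\begin{definition}\label{def:std}
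An Euler product $L(s)$ over the places outside $S$ is \emph{standard} if it is meromorphic of finite order, has boundedly many poles, and admits a completion
\[
\Xi(s)=\qq^{s/2}L(s)\prod_{p\in S_\Q}L_p(s)\quad\text{with}\quad\Xi(s)=\epsilon\,\overline{\Xi(1-\bar s)},\quad\abs\epsilon=1,
\]
of the following form. The number $\qq$ is a positive integer composed of primes in $S_\Q$. For finite $p$ we have $L_p(s)=\prod_i(1-a_{p,i}p^{-s})^{-1}$ with $\abs{a_{p,i}}\le p^{O(1)}$. Finally, $L_\infty(s)=\prod_i\Gamma_\R(s+\mu_i)$ with $\Re\mu_i$ bounded below. Each $L_p$ has boundedly many factors. We put $\cc=\prod_i(1+\abs{\mu_i-1/2})$.
\end{definition}

\begin{definition}[\cite{FL}]
The group $G$ has property \emph{(TWN+)} if $\int_T^{T+1}\abs{n'(\ii t)}\,dt\ll\ell(T)$ for all $M$, $\alpha$, $\pi$ and $T$ in setting (I). It has property \emph{(L)} if the following hold for all $M$, $\alpha$, $\pi$ and $j$ in setting (II).
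\begin{enumerate}
\item[(FE+)] $L^S(s,\pi,r_j)$ satisfies Definition \ref{def:std}, with $\qq$ allowed to be rational.
\item[(CC)] Its conductors satisfy $\qq\ll N^{O(1)}$ and $\cc\ll\Lambda^{O(1)}$.
\end{enumerate}
\end{definition}

In \cite{FL} the quotients $\overline{L_p(1-\bar s)}/L_p(s)$ are first brought to lowest terms. This leaves $\cc$ unchanged and multiplies $\qq$ by bounded powers of the primes in $S_\Q$, so by \eqref{eq:S} it does not affect (CC). Note also that $\abs{n'}=\abs{\Re n'/n}$ on the imaginary axis, by (N1). Thus (TWN+) says that $n$ is tame at $0$.

\subsection{}
The next lemma is the source of all our bounds on arithmetic conductors.

\begin{lemma}\label{lem:local}
For real $t$ we have $\prod_{v\in S_f}\abs{n_v(\ii t)}^{-1}\ll N^{O(1)}$.
\end{lemma}

\begin{proof}
We may assume that $G=M_\alpha$. Let $v\in S_f$, identify groups with their $F_v$-points, and put $P=MU$. We also regard $U$ and $\bar U$ as subgroups of $H$. Fix a faithful representation of $H$ over $F$ and a lattice in it which is graded by the split center of $\Msc$. For $e\ge1$ the resulting principal congruence subgroup $K'\subset H$ of level $\mathfrak p_v^e$ has an Iwahori factorization
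\[
K'=(K'\cap U)(K'\cap\Msc)(K'\cap\bar U).
\]
We can choose $e=\ord_v\nn+O(1)$ such that $\iota(K'\cap\Msc)$ fixes a unit vector $\xi$ of $\pi_v$.

Let $\varphi\in I_P(\pi_v,s)$ be supported in $P(K'\cap\bar U)$ and equal to $\xi$ on $K'\cap\bar U$. By the factorization, $\varphi$ is invariant under $\iota(K')$. Hence so is $J_v(s)\varphi$, and its value at every point of $K'\cap U$ is
\[
(J_v(s)\varphi)(1)=\int_{\bar U}\varphi(\bar u)\,d\bar u=\vol(K'\cap\bar U)\,\xi .
\]
This holds for all $s$ by analytic continuation. For $s=\ii t$, the norms on the source and target of $J_v(s)$ are the $L^2$-norms on $\bar U$ and $U$ respectively, up to factors $\asymp1$. So (N3) gives
\[
\abs{n_v(\ii t)}^2=\frac{\|J_v(\ii t)\varphi\|^2}{\|\varphi\|^2}\gg\vol(K'\cap U)\vol(K'\cap\bar U)\gg q_v^{-2e\dim U}.
\]
Multiply over $v\in S_f$ and use \eqref{eq:S}.
\end{proof}

Combining the lemma with (N4) and Lemma \ref{lem:elem}(3), we obtain
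\begin{equation}\label{eq:nS}
\int_T^{T+1}\log^+\abs{n_S(x+\ii t)^{-1}}\,dt\ll\ell(T)
\end{equation}
for $x=0$. Since $n_S$ is tame, \eqref{eq:shift} extends this to every fixed $x$.

\begin{proposition}\label{prop:cond}
In either setting, suppose that all the functions $L^S(s,\pi,r_j)$ are standard. Then their conductors satisfy $\qq_j\ll N^{O(1)}$ and $\cc_j\ll\Lambda^{O(1)}$. Moreover, these functions and $n$ are tame on $\R$.
\end{proposition}

\begin{proof}
Let $L_{p,j}$ be the factors which complete $L^S(s,\pi,r_j)$, and put
\[
\psi_p(s)=\prod_{v\in S,\,v\mid p}n_v(s)\ \prod_j\frac{L_{p,j}(js+1)}{L_{p,j}(js)},\qquad p\in S_\Q.
\]
By (N1), (N2) and the functional equations,
\begin{equation}\label{eq:product}
\prod_j\qq_j^{1/2}\prod_{p\in S_\Q}\abs{\psi_p(\ii t)}=1 .
\end{equation}
Hence the product of the meromorphic functions $\Psi_p(s)=\psi_p(s)\overline{\psi_p(-\bar s)}$ is constant. The divisor of $\Psi_\infty$ lies in a horizontal strip. For finite $p$, the divisor of $\Psi_p$ consists of finitely many progressions with difference $2\pi\ii/\log p$. Two progressions belonging to different primes share at most one point, so no progression can be cancelled by the other factors. Thus $\Psi_p$ is a monomial in $p^{-s}$, and $\abs{\psi_p(\ii t)}$ is constant. It follows that $\abs{\psi_\infty(\ii t)}$ is constant too. Letting $t\to\infty$, we see from (N4) and \eqref{eq:stirling} that this constant is $\asymp1$. So \eqref{eq:product} splits into
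\[
\log\abs{\psi_\infty(\ii t)}=O(1),\qquad\tfrac12\sum_j\log\qq_j=-\sum_{p<\infty}\log\abs{\psi_p(\ii t)}+O(1).
\]
Integrate both relations over $0\le t\le1$. By Lemma \ref{lem:elem}(3), the first gives
\[
\prod_j\cc_j\asymp\prod_i(1+\abs{\alpha_i})\ll\Lambda^{O(1)}.
\]
In the second, the quotient $L_{p,j}(js+1)/L_{p,j}(js)$ contributes $O(\log p)$ by Lemma \ref{lem:elem}(2) and \eqref{eq:shift}. So Lemma \ref{lem:local} and \eqref{eq:S} give $\prod_j\qq_j\ll N^{O(1)}$. Since $\qq_j\ge1$ and $\cc_j\ge1$, the individual bounds follow.

Now apply Proposition \ref{prop:tame} to $f(s)=L^S(s,\pi,r_j)$, with $a$ any fixed negative integer and $h=1-2a$. On the line $\Re s=a$ the functional equation reads
\[
\abs{\frac{f(s)}{f(s+h)}}=\qq_j^{h/2}\prod_{p\in S_\Q}\abs{\frac{L_{p,j}(s+h)}{L_{p,j}(s)}} .
\]
The archimedean quotient is a product of translates of $g$. Hypothesis (3) therefore follows from the conductor bounds, Lemma \ref{lem:elem} and \eqref{eq:shift}. Thus $f$ is tame on $\R$, and so is $n$ by (N2).
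\end{proof}

\subsection{}
A \emph{classical group} will be a symplectic group, a special orthogonal group, or the unitary group of a hermitian space over a quadratic extension $E/F$. In the last case $\theta$ denotes the Galois involution. Otherwise $E=F$ and $\theta$ is the identity.

\begin{theorem}\label{thm:main}
Suppose that $G$ has the same derived group as
\begin{enumerate}
\item an inner form of $\GL(n)$,
\item a quasi-split classical group, or
\item the exceptional group $G_2$.
\end{enumerate}
Then $G$ has properties (L) and (TWN+). In the second case, (TWN+) holds even if the classical group is not quasi-split.
\end{theorem}

For these groups, $\hat M_\alpha$ is the derived group of $G^+$ and $\tM=M^+\cap\hat M_\alpha$, where $(G^+,M^+)$ is of one of the following types.
\begin{enumerate}
\item[(a)] $G^+=\GL(d_1+d_2,D)$ and $M^+=\GL(d_1,D)\times\GL(d_2,D)$, where $D$ is a central division algebra over $F$ or $D=E$.
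\item[(b)] $G^+$ is classical and $M^+=\GL(d,E)\times G_0$, with $G_0\ne\SO(1,1)$ classical.
\item[(c)] $G^+=G_2$ and $M^+=\GL(2)$.
\end{enumerate}
We omit $\SO(2,2)$ and $\Un(1,1)$ from (b), since there $\hat M_\alpha=\SL(2)$ is covered by (a). Then $M^+$, and $E/F$ when it occurs, are unramified wherever $\tM$ is. The representations $r_j$ are listed in \cite[Appendix C]{Sh10}. We specify them only up to duality, which replaces $L(s)$ by $\overline{L(\bar s)}$ and affects nothing.

Because Proposition \ref{prop:cond} applies to $\pi$ itself, we can pass from $M$ to $M^+$ without keeping track of levels.

\begin{lemma}\label{lem:lift}
In either setting there is a discrete representation $\pi^+$ of $M^+(\A)$, unramified outside $S$, such that $\pi^+\circ\iota$ and $\pi\circ\iota$ have a common constituent. In particular $L^S(s,\pi,r_j)=L^S(s,\pi^+,r_j)$. If $\pi$ is cuspidal, then $\pi^+$ can be taken cuspidal.
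\end{lemma}

\begin{proof}
Restriction of automorphic forms to the normal subgroup $\tM$ preserves cuspidality and, by Langlands's criterion \cite[I.4.11]{MW95}, square-integrability. So some constituent $\tilde\pi$ of $\pi|_{\tM(\A)}$ is discrete, and cuspidal if $\pi$ is. It is unramified outside $S$ in setting (II), and also whenever $\iota$ is an isomorphism.

There remains setting (I) with $G^+$ special orthogonal. Take $S_0$ so large that it contains the places above $2$ and the ring of $S_0$-integers is principal. For $v\notin S$, the image of a hyperspecial subgroup of $\Msc(F_v)$ is the kernel of the spinor norm $K_v\to\OO_v^\times/\OO_v^{\times2}$ on a hyperspecial subgroup $K_v$ of $\tM(F_v)$. So if $\tilde\pi_v$ is ramified, it becomes unramified after twisting by any ramified quadratic character of the spinor norm. Let $b$ generate the product of the corresponding prime ideals in the ring of $S_0$-integers. After twisting by the character of $F(\sqrt b)/F$, we may assume that $\tilde\pi$ is unramified outside $S$.

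Since $\tM$ contains the derived group of $M^+$, every discrete (resp.\ cuspidal) representation of $\tM(\A)$ occurs in the restriction of a discrete (resp.\ cuspidal) representation of $M^+(\A)$ \cite[Theorem 4.13, Remark 4.23]{HS}. Let $\pi^+$ be such a lift of $\tilde\pi$. For $v\notin S$ choose a hyperspecial subgroup $K_v^+$ of $M^+(F_v)$, standard for almost all $v$, such that $K_v=K_v^+\cap\tM(F_v)$ fixes a vector of $\tilde\pi_v$. The abelian group $K_v^+/K_v$ has an eigenvector in $(\pi_v^+)^{K_v}$, with a character $\omega_v$ which we can take trivial for almost all $v$. Let $C$ be the torus $M^+/\tM$. The compact group $\prod_{v\notin S}K_v^+/K_v$ embeds in $A_CC(F)\bs C(\A)$, as one sees from the archimedean components. Extend $\prod_v\omega_v$ to a character of the latter group, and twist $\pi^+$ by its inverse.
\end{proof}

\section{Inner forms of $\GL(n)$}\label{sec:GL}

Let $\tau$ and $\tau'$ be unitary cuspidal representations of general linear groups over $E$. Suppose that they and $E/\Q$ are unramified outside $S$. By Rankin--Selberg theory \cite{JS,JPSS,Sh90,MW89}, the function $L^S(s,\tau\times\tau')$ is standard and has neither zeros nor poles in $\Re s>1$. Its local factors, at all places, are holomorphic for $\Re s\ge1$.

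A product of boundedly many standard functions is standard. So is $\prod_{a\in X}L(s+a)$, if $L$ is standard and $X=-X$ is a fixed finite multiset of real numbers. Write $\tau[a]=\tau\otimes\abs\det^a$. By \cite{MW89}, every discrete representation of a general linear group is a Speh representation $\Delta(\tau,k)$, with cuspidal support
\[
\tau[-\tfrac{k-1}2]\otimes\tau[-\tfrac{k-3}2]\otimes\dots\otimes\tau[\tfrac{k-1}2].
\]
Hence $L^S(s,\tau\times\tau')$ is also standard when $\tau$ and $\tau'$ are merely discrete.

Consider a pair of type (a), and write $\pi^+=\pi_1\otimes\pi_2$ as in Lemma \ref{lem:lift}. The only $L$-function that occurs is $L^S(s,\pi_1\times\pi_2^\vee)$. By the Jacquet--Langlands correspondence \cite{Ba,BR}, each $\pi_i$ agrees with a discrete representation of a general linear group over the center of $D$ at all places where $D$ splits. So this $L$-function is standard, and Proposition \ref{prop:cond} applies to all pairs of type (a). This proves the first case of Theorem \ref{thm:main}.

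\section{Classical groups}\label{sec:classical}

Let $G_0$ be a classical group, not necessarily quasi-split, and let $d\ge1$. Let $G^{(k)}$ be the classical group obtained by adding $kd$ hyperbolic planes to the space of $G_0$. We assume that neither $G_0$ nor $G^{(1)}$ is $\SO(1,1)$. Let $\rho$ be $\Sym^2$ in the odd orthogonal case and $\wedge^2$ in the symplectic and even orthogonal cases. In the unitary case let it be the Asai representation $\As^+$ or $\As^-$, according as the space of $G_0$ has even or odd dimension.

Let $\tau\otimes\sigma$ be a discrete representation of $\GL(d,\A_E)\times G_0(\A)$, and suppose that all data are unramified outside $S$. The partial normalizing factor for $\tau[s]\otimes\sigma$ is
\[
m(s)=\frac{L^S(s,\tau\times\sigma)}{L^S(s+1,\tau\times\sigma)}\cdot\frac{L^S(2s,\tau,\rho)}{L^S(2s+1,\tau,\rho)} .
\]
The first quotient is absent if $G_0$ is $\SO(0)$, $\SO(1)$ or $\Un(0)$. In these cases we rescale the variable of \S\ref{sec:norm} by $2$, so that always $n^S=m$. Put $R(s)=L^S(s,\tau\times\tau^\theta)$.

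\subsection{}
We need one consequence of the classification of the unramified unitary dual.
\begin{enumerate}
\item[(U)] Consider an irreducible unramified unitary representation of a general linear group, or of a split symplectic or special orthogonal group, over a $p$-adic field with residue field of size $q$. Let $X$ be the multiset of the numbers $\log_q\abs x$, where $x$ runs over the eigenvalues of its Satake parameter in the standard representation of the dual group. Then $X$ is a disjoint union of strings $\{y,y+1,\dots,y+l\}$, each of which has its mean in $(-1,1)$.
\end{enumerate}
See \cite{Ta} and \cite[Theorems 5-8, 5-10 and 5-14]{MT}. (In the even orthogonal case, induce to the full orthogonal group.)

\begin{proposition}\label{prop:poles}
Let $\tau\otimes\sigma$ be cuspidal, and fix an integer $B\ge3$. Then
\[
f(s)=R(2s+1)\prod_{i=0}^Bm(s+i)
\]
has boundedly many poles in $\Re s>-\frac12$.
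\end{proposition}

\begin{proof}
Choose a place $v_0\notin S$ at which $G^{(1)}$ splits. Let $\mathcal E_k(\varphi,z)$ be the Eisenstein series on $G^{(k)}$ induced from $\Delta(\tau,k)[z]\otimes\sigma$, and $M_k(z)$ the corresponding global intertwining operator. All sections $\varphi$ will be spherical at $v_0$. We prove the following claim by induction on $k$.

\smallskip
\emph{For $1\le k\le4$ there is a non-zero polynomial $P_k$ of bounded degree such that $P_k(z)M_k(z)$ is holomorphic for $\Re z>1$.}
\smallskip

\emph{Step 1: the constant term.} Put $s=z-\frac{k-1}2$. The only cuspidal component $\varphi_0$ of $\varphi$ lies in the representation induced from
\[
\tau[s]\otimes\tau[s+1]\otimes\dots\otimes\tau[s+k-1]\otimes\sigma .
\]
By \cite[II.1.7]{MW95}, the cuspidal components of $\mathcal E_k(\varphi,z)$ are made up of the terms $M(w)\varphi_0$, where $w$ runs over the signed permutations of the $k$ blocks which keep the roots $e_i-e_{i+1}$ positive. Such a $w$ acts in two stages. For some $0\le r\le k$, it first reverses the last $r$ blocks and replaces each $\tau[a]$ among them by $\tau^*[-a]$, where $\tau^*=(\tau^\theta)^\vee$. It then shuffles these blocks among the first $k-r$. (In the even orthogonal case this description holds up to an outer automorphism, which plays no role.)

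Suppose that $r<k$. For $r=0$ the term is $\varphi_0$. For $r>0$, the constant term of $\Delta(\tau,k)$ along the parabolic subgroup of type $((k-r)d,rd)$ lies in the representation induced from $\Delta(\tau,k-r)[-\frac r2]\otimes\Delta(\tau,r)[\frac{k-r}2]$. So the first stage is induced from $M_r(z+\frac{k-r}2)$, to which the induction hypothesis applies. The second stage is a product of rank one intertwining operators for the cuspidal datum $\tau\otimes\tau^*$ in $\GL(2d)$, at parameters $2s+i+j$ with $0\le i<j<k$. For $\Re z>1$ we have
\[
\Re(2s+i+j)\ge2\Re z-k+2>0 .
\]
In the right half-plane these operators have at most a simple pole at $1$ \cite{MW89}. Hence there is a polynomial $P\ne0$ of bounded degree, independent of $\varphi$, which removes the poles in $\Re z>1$ of all terms with $r<k$.

The single term with $r=k$ is the cuspidal component of $M_k(z)\varphi$, and has the same poles. Its exponent is $(-s-k+1,\dots,-s)$. The partial sums of this exponent are $-iz-i(k-i)/2$, $1\le i\le k$, and they have negative real part.

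\emph{Step 2: the remaining poles are real and simple.} Let $z_0$, with $\Re z_0>1$, be a pole of $P(z)M_k(z)\varphi$. By Step 1 it is a pole, of at least the same order, of
\[
P(z)\mathcal E_k(\varphi,z)=\sum_{i\ge-e}\Phi_i\,(z-z_0)^i,\qquad\Phi_{-e}\ne0 .
\]
Only the term with $r=k$ contributes to the cuspidal components of $\Phi_i$ for $i<0$. These $\Phi_i$ are therefore square-integrable, by Langlands's criterion \cite[I.4.11]{MW95}.

The Casimir operator $\Omega$ is symmetric on square-integrable automorphic forms. It acts on $\mathcal E_k(\varphi,z)$ by $c_1z^2+c_2$ with $c_1>0$ and $c_2\in\R$, because $\Delta(\tau,k)\otimes\sigma$ is unitary and trivial on the split component $A$ of its Levi subgroup. Applying this to $\Phi_{-e}$ shows that $z_0^2$, and hence $z_0$, is real. If $e\ge2$, then
\[
(\Omega-c_1z_0^2-c_2)\Phi_{1-e}=2c_1z_0\Phi_{-e},
\]
and pairing with $\Phi_{-e}$ gives $\Phi_{-e}=0$, a contradiction. So $e=1$.

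\emph{Step 3: there are boundedly many of them.} The form $\Phi_{-e}$ is a square-integrable eigenfunction of the spherical Hecke algebra at $v_0$. So (U) applies to its Satake parameter, for which
\[
X=(Y+z_0)\sqcup Y_0\sqcup(Y'-z_0).
\]
Here $Y$ and $Y'$ come from $\Delta(\tau,k)_{v_0}$ and $Y_0$ from $\sigma_{v_0}$. They do not depend on $z_0$ or $\varphi$, and $Y$ has mean zero since the central character of $\tau$ is unitary. Suppose that no element of $Y+z_0$ is congruent modulo $\Z$ to an element of $Y_0\sqcup(Y'-z_0)$. Then $Y+z_0$ is itself a union of strings as in (U), so its mean $z_0$ is less than $1$, a contradiction. Therefore $2z_0$ lies in one of boundedly many classes modulo $\Z$. Also $z_0$ is bounded, since the Eisenstein series converges in a fixed right half-plane. The claim follows.

\emph{Step 4: passage to the scalar factor.} Since $\rho$ takes a direct sum to the sum of its values on the summands and of their pairwise (twisted) tensor products, the partial normalizing factor of $M_k(z)$ is
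\[
m_k(z)=\prod_{i=0}^{k-1}m(s+i)\prod_{0\le i<j<k}\frac{R(2s+i+j)}{R(2s+i+j+1)} .
\]
On sections which are spherical outside $S$, the operator $M_k(z)$ acts by $m_k(z)$ times the local operators at $S$. The latter vanish at no point $z$, as one sees from functions supported in the big cell. So $P_km_k$ is holomorphic for $\Re z>1$.

For $k=4$ this half-plane is $\Re s>-\frac12$. There all the factors $R(\cdot)$ in $m_4$ other than $R(2s+1)$ are holomorphic and non-zero. This proves the proposition for $B=3$. The factors $m(s+i)$ with $i\ge4$ are covered by the case $k=1$.
\end{proof}

\subsection{}\label{sec:TWN}
We now prove (TWN+) for every group $G$ with the same derived group as a classical group. We work in setting (I) and show that $n$ is tame on $\R$.

\emph{Reduction to cuspidal $\pi$.} The representation $\pi$ is a subquotient of a representation induced from $\pi_1\otimes e^\lambda$, where $\pi_1$ is cuspidal on a Levi subgroup $M_1\subset M$ and $\Re\lambda$ is bounded. Comparing Euler factors gives
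\[
n^S_\alpha(\pi,s)=\prod_\beta n^S_\beta(\pi_1,c_\beta s+\lambda_\beta).
\]
Here $\beta$ runs over the reduced roots of the split center of $M_1$ in $U$, the $c_\beta>0$ are fixed, and $\lambda_\beta=\langle\lambda,\beta^\vee\rangle$. We have $\hat M_\beta\subset\hat M_\alpha$. So a comparison of infinitesimal characters shows that $\abs{\lambda_\beta}$ and the parameter $\Lambda$ of $(\pi_1,\beta)$ are $O(\Lambda)$. The induced representation has a non-zero vector fixed by $\K(\nn)\cap\iota(\Msc(\A))$. By the Iwasawa decomposition, this vector is non-zero at some point of a fixed compact set. Its value there shows that a fixed multiple of $\nn$ satisfies (I) for $(\pi_1,\beta)$. It therefore suffices to treat cuspidal $\pi$.

Type (a) was settled in \S\ref{sec:GL}. For type (b), Lemma \ref{lem:lift} provides a cuspidal $\pi^+=\tau\otimes\sigma$, unramified outside $S$, with $n^S=m$.

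\emph{The function $R$ is tame on $\R$.} It is the $L$-function of type (a) attached to $\tau\otimes\tau^*$. By \S\ref{sec:GL}, it suffices to show that $\tau\otimes\tau^*$ satisfies (I) with an ideal of support $S_f$ and norm $\ll N^{O(1)}$, and with archimedean parameter $O(\Lambda)$.

The homomorphism $\SL(d,E)\times\GL(1,F)\to M^+$ given by $(x,y)\mapsto y^2x$ lifts to $\Msc$. Conjugation by $M(F_v)$ centralizes the second factor and acts on the first through $\GL(d,E_v)$, so it does not change the restriction of $\tau_v$. Hence for $v\in S_f$, the restriction of $\tau_v$ to $\SL(d,E_v)$ and the restriction of its central character $\omega_{\tau_v}$ to $F_v^\times$ have vectors fixed by the congruence subgroups of exponent $\ord_v\nn+O(1)$. Likewise, these restrictions have parameter $O(\Lambda)$ at the archimedean places.

This is all we need. Indeed, the group $\tM$ attached to $\tau\otimes\tau^*$ is the image of $\SL(d,E)^2\times\GL(1,E)$ under an isogeny, and the last factor acts by $y\mapsto\omega_\tau(yy^\theta)$. An isogeny changes the exponents of congruence subgroups by a bounded amount.

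\emph{Conclusion.} Apply Proposition \ref{prop:tame}, with $a=-\frac12$ and $h=2$, to the function $f$ of Proposition \ref{prop:poles}. Take $B$ so large that $\log m$ and $m'/m$ are bounded for $\Re s\ge B$. Only hypothesis (3) needs to be checked. We have
\[
\frac{f(s)}{f(s+2)}=\frac{R(2s+1)}{R(2s+5)}\cdot\frac{m(s)\,m(s+1)}{m(s+B+1)\,m(s+B+2)} .
\]
The first quotient is controlled by the tameness of $R$ and \eqref{eq:shift}. On the line $\Re s=-\frac12$ we have $-\bar s=s+1$, so (N1) gives
\[
\abs{m(s)\,m(s+1)}=\abs{n_S(s)\,n_S(s+1)}^{-1},
\]
which is controlled by \eqref{eq:nS}. Hence $f$ is tame on $(-\frac12,\infty)$. So is
\[
n(s)=n_S(s)\,\frac{f(s)}{f(s+1)}\,\frac{R(2s+3)}{R(2s+1)}\,m(s+B+1).
\]
By (N1) we have $W(n;-x,T)=W(n;x,T)$, so $n$ is tame on $\R$. This proves (TWN+).

\subsection{}\label{sec:L}
It remains to prove (L) for quasi-split classical groups. By Proposition \ref{prop:cond}, Lemma \ref{lem:lift} and \S\ref{sec:GL}, we only have to show that $L^S(s,\tau,\rho)$ and $L^S(s,\tau\times\sigma)$ are standard for discrete $\tau\otimes\sigma$.

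\begin{lemma}
The function $L^S(s,\tau,\rho)$ is standard.
\end{lemma}

\begin{proof}
If $\tau=\Delta(\tau_0,k)$, then
\[
L^S(s,\tau,\rho)=\prod_aL^S(s+2a,\tau_0,\rho)\prod_{a<b}L^S(s+a+b,\tau_0\times\tau_0^\theta),
\]
where $a,b\in\{-\frac{k-1}2,\dots,\frac{k-1}2\}$. So we may assume that $\tau$ is cuspidal. Then the $L$-function has finite order \cite{GL} and satisfies Shahidi's functional equation \cite{Sh90}. By Henniart \cite{He}, the local factors in this equation are those of $\rho$ composed with the Langlands parameter of $\tau_v$, up to roots of unity in the $\epsilon$-factors. Thus the completion has the form required in Definition \ref{def:std}. Its local factors divide those of $\tau\times\tau^\theta$, so they are holomorphic for $\Re s\ge1$. By the functional equation, it therefore suffices to bound the number of poles in $\Re s>0$.

We may assume that $\rho\ne\As^-$, by twisting $\tau$ with a Hecke character of $E$ which extends the quadratic character of $E/F$ and is unramified outside $S$. Such a character exists because $\A^\times\prod_{v\notin S}\OO_{E_v}^\times$ meets $E^\times$ in $F^\times$. Now take $G_0$ to be $\SO(0)$, $\SO(1)$ or $\Un(0)$, so that $m(s)=L^S(2s,\tau,\rho)/L^S(2s+1,\tau,\rho)$. (For $d=1$ and $\rho=\wedge^2$ there is nothing to prove.) Then
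\[
\frac{L^S(2s,\tau,\rho)}{L^S(2s+2B+2,\tau,\rho)}=\frac{f(s)\,f(s+\frac12)}{R(2s+1)\,R(2s+2)},
\]
and Proposition \ref{prop:poles}, with $B$ large, gives the bound.
\end{proof}

For $L^S(s,\tau\times\sigma)$ we quote the transfer to the general linear group (\cite[Theorem 1.5.2]{Ar13} and \cite[Theorem 2.5.2]{Mok}, together with \cite{Moe}). It states that, for $G_0$ quasi-split and $\sigma$ discrete, there are discrete representations $\sigma_i$ of general linear groups over $E$ with the following property. At every $v\notin S$ they are unramified, and the sum of their Satake parameters is the image of that of $\sigma_v$ under the standard embedding. Consequently $L^S(s,\tau\times\sigma)=\prod_iL^S(s,\tau\times\sigma_i)$, which is standard by \S\ref{sec:GL}. This completes the second case of Theorem \ref{thm:main}.

\section{The exceptional group $G_2$}\label{sec:G2}

The minimal Levi subgroup gives pairs of type (a). For type (c), each $r_j$ is one of $\St$, $\det$, $\St\otimes\det$ and $\Sym^3\otimes\det^{-1}$, where $\St$ is the standard representation of $\GL(2,\C)$. If $\pi^+$ is one-dimensional, its $L$-functions are products of symmetric translates of Hecke $L$-functions. If $\pi^+$ is cuspidal, then $\Sym^3\pi^+$ is an isobaric sum of unitary cuspidal representations, unramified wherever $\pi^+$ is \cite{KS}. In either case every $L^S(s,\pi^+,r_j)$ is standard by \S\ref{sec:GL}. Proposition \ref{prop:cond} now completes the proof of Theorem \ref{thm:main}.

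\end{document}
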